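\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Spectral Alignment of Correlated Wigner matrices:\\ sharp thresholds and universal critical laws}
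\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{EIG1} method aligns two symmetric matrices by sorting the coordinates of their leading eigenvectors. When $A,H$ are independent $N\times N$ GOE matrices and $B=\Pi^T(A+\sigma H)\Pi$, Ganassali, Lelarge and Massouli\'e located its transition at $\sigma=N^{-7/6+o(1)}$.

We find the limiting fraction of correct matches at every noise level, for all Wigner matrices whose entries have finite moments, discrete entries included. This fraction tends to $1$ if and only if $\sigma N^{7/6}\to0$, and to $0$ if and only if $\sigma N^{7/6}\to\infty$. In the critical window it converges to a universal random variable built from the Airy$_1$ point process. Exact recovery has its own threshold $\sigma=N^{-13/6}$, with a mixed Poisson law for the errors. On centered adjacency matrices of dense correlated Erd\H{o}s--R\'enyi graphs, the method fails as soon as one edge differs.

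The main tool is a local limit theorem for differences of eigenvector coordinates, which holds below the scale of their spacings.
\end{abstract}

\section{Introduction}

\subsubsection*{The graph alignment problem}
One observes a weighted graph and a noisy copy of it with shuffled labels, and tries to undo the shuffling. For adjacency matrices $A$ and $B$, the natural estimator maximizes $\la A,\Pi B\Pi^T\ra$ over permutation matrices $\Pi$, which is computationally hard in general. Spectral methods replace $A$ and $B$ by low-rank approximations \cite{Feizi}. In rank one the maximization reduces to sorting, and the resulting method is called \emph{EIG1}.

\subsubsection*{Related work}
Ganassali, Lelarge and Massouli\'e \cite{GLM} analyzed \emph{EIG1} for the Gaussian Orthogonal Ensemble (GOE). They proved that the fraction of correct matches tends to $1$ if $\sigma=o(N^{-7/6-\epsilon})$, and to $0$ if $\sigma=\omega(N^{-7/6+\epsilon})$, for some $\epsilon>0$. This is the form recorded in the recent survey \cite{Mas}, and we know of no improvement. Their proof expands the leading eigenvector to first order. It then uses rotation invariance to reduce to a toy model of two correlated Gaussian vectors, in which ranks are compared by counting crossings. We keep the expansion and the crossing counts, and our function $\Psi$ below is their critical curve for the toy model. Other algorithms tolerate far more noise than \emph{EIG1} \cite{Fan,DL}.

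Outside the GOE there is no rotation invariance. Eigenvector coordinates are still asymptotically Gaussian \cite{KY,BY}; see \cite{BL,BBS,Osman} for recent quantitative results and for the extreme coordinates. However, the rank of a typical coordinate is decided at a scale $N$ times smaller than its size, and exact recovery at a scale $N^2$ times smaller.

To reach these scales we adapt two ideas from discrete random matrix theory. The first is to exchange two rows column by column, which freezes their sum and gives independent signs to their difference. Christoffersen, Luh, Nguyen and Wang \cite{CLNW} use this reshuffling to bound eigenvalue gaps of random Laplacians. The second is the covering argument showing that eigenvectors have no arithmetic structure \cite{RV,Ver,NTV}; we prove the weighted variant that we need.

\subsubsection*{Wigner weighted graph matching: model and method}
A \emph{Wigner matrix} is a symmetric $N\times N$ matrix $M$ whose entries $(M_{ij})_{i\le j}$ are independent and satisfy the following conditions. The variables $\sqrt N M_{ij}$, $i<j$, have a common law with mean $0$ and variance $1$. The variables $\sqrt NM_{ii}$ have a common law with mean $0$. Both laws have finite moments of all orders and do not depend on $N$. Examples are the GOE, random sign matrices, and the centered and normalized adjacency matrix of $G(N,p)$ for fixed $p$. We observe
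\begin{equation}\label{model}
A\qquad\text{and}\qquad B=\Pi^T(A+\sigma H)\Pi,
\end{equation}
where $A,H$ are independent Wigner matrices, possibly with different laws, $\sigma=\sigma(N)\ge0$, and $\Pi$ is an arbitrary permutation matrix. The \emph{EIG1} method has three steps.
\begin{enumerate}
\item Compute unit eigenvectors $v$ of $A$ and $v'$ of $B$ for the largest eigenvalues.
\item Let $\Pi_\pm$ match the coordinates of $v$ and of $\pm v'$ that have equal ranks. Ties are broken arbitrarily.
\item Output the permutation $\hat\Pi\in\{\Pi_+,\Pi_-\}$ with the larger score $\la A,\Pi_\pm B\Pi_\pm^T\ra$.
\end{enumerate}

\section{Notations, main results and proof scheme}

\subsection{Notations}
\begin{itemize}
\item The \emph{overlap} of an estimator is $\cL(\hat\Pi)=\frac1N\#\{i:\hat\Pi(i)=\Pi(i)\}$, and $\cE(\hat\Pi)=N(1-\cL(\hat\Pi))$ is its number of errors. We write $\Rightarrow$ for convergence in law as $N\to\infty$.
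\item We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|x\|_\TT$ for the distance from $x\in\RR$ to $\mathbb Z$. Constants $c,C>0$ may depend on the laws and on fixed parameters.
\item An event is \emph{negligible} if its probability is $O(N^{-D})$ for every $D$. Its complement then holds \emph{with overwhelming probability} (w.o.p.). The abbreviation w.h.p.\ means with probability $1-o(1)$. We write $X\prec Y$ or $X=O_\prec(Y)$ if, for each $\epsilon>0$, $|X|\le N^\epsilon Y$ w.o.p. Such a statement holds \emph{on an event} if its failure on that event is negligible. All estimates are uniform in matrix indices.
\item Let $a_1>a_2>\cdots$ be the Airy$_1$ point process, that is, the limit of the top GOE eigenvalues under the scaling $N^{2/3}(\lambda-2)$. Let $g,g',g_2,g_3,\dots$ be standard Gaussian variables, independent of each other and of $(a_k)$. Set
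\[
\Xi=\Big(\sum_{k\ge2}\frac{g_k^2}{(a_1-a_k)^2}\Big)^{1/2}.
\]
\item Let $\varphi$ be the standard Gaussian density and $\psi(x)=\EE(x-g)_+$. For $t\ge0$ set
\[
\Psi(t)=\PP\big(\Poi(t\varphi(g)\psi(g'))=\Poi(t\varphi(g)\psi(-g'))\big),
\]
where the two Poisson variables are independent given $(g,g')$. The function $\Psi$ is continuous, $\Psi(0)=1$, $0<\Psi(t)<1$ for $t>0$, and $\Psi(\infty):=\lim_{t\to\infty}\Psi(t)=0$.
\end{itemize}

\subsection{Main results, proof scheme}

\begin{theorem}[Limit of the overlap]\label{t1}
In model \eqref{model}, suppose that $\sigma N^{7/6}\to\kappa\in[0,\infty]$. Then
\[
\cL(\hat\Pi)\Rightarrow\Psi(\kappa\,\Xi),
\]
where $0<\Xi<\infty$ almost surely. Consequently, for an arbitrary sequence $\sigma$:
\begin{itemize}
\item[$(i)$] $\cL(\hat\Pi)\to1$ in $L^1$ if and only if $\sigma N^{7/6}\to0$;
\item[$(ii)$] $\cL(\hat\Pi)\to0$ in $L^1$ if and only if $\sigma N^{7/6}\to\infty$.
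\end{itemize}
\end{theorem}

For $0<\kappa<\infty$ the limit is positive and, since $\Xi$ is unbounded, it is not a constant. So the overlap does not concentrate in the critical window, and its law is a mixture of values of the toy model curve. Below this window we can count the errors.

\begin{theorem}[Exact recovery and number of errors]\label{t2}
In model \eqref{model}:
\begin{itemize}
\item[$(i)$] if $\sigma N^{13/6}\to\kappa\in[0,\infty)$, then $\cE(\hat\Pi)\Rightarrow2\,\Poi\big(\kappa\,\Xi/(2\pi)\big)$;
\item[$(ii)$] if $\sigma N^{13/6}\to\infty$ and $\sigma N^{7/6}\to0$, then $\cE(\hat\Pi)/(\sigma N^{13/6})\Rightarrow\Xi/\pi$.
\end{itemize}
Together with Theorem \ref{t1}, this shows that $\PP(\hat\Pi=\Pi)\to1$ if and only if $\sigma N^{13/6}\to0$.
\end{theorem}

For unweighted graphs the noise is not additive. Fix $p\in(0,1)$. Consider two graphs whose pairs of edge indicators are i.i.d., have Bernoulli$(p)$ marginals, and disagree with probability $q=q(N)\in[0,2p(1-p)]$. Let $A,A'$ be their adjacency matrices, with off-diagonal entries centered and divided by $\sqrt{Np(1-p)}$, and let $B=\Pi^TA'\Pi$.

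\begin{theorem}[Correlated Erd\H{o}s--R\'enyi graphs]\label{t3}
For every sequence $q$ and every $\alpha>0$,
\[
\PP\big(A=A',\ \hat\Pi\ne\Pi\big)\to0\qquad\text{and}\qquad\PP\big(A\ne A',\ \cL(\hat\Pi)\ge\alpha\big)\to0 .
\]
\end{theorem}

This agrees with Theorem \ref{t1}: the critical noise has Frobenius norm of order $N^{-2/3}$, while one flipped edge already has norm of order $N^{-1/2}$. We do not determine the rate at which the overlap vanishes above the threshold, and we do not treat heavy tails or sparse graphs.

\begin{remark}
Relabeling $B$ reduces all statements to $\Pi=\mathrm{Id}$, which we assume from now on. Changing the sign of $v$ or of $v'$ only exchanges $\Pi_+$ and $\Pi_-$. We may therefore give $v$ an independent uniform sign and take $\la v,v'\ra\ge0$.
\end{remark}

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $A$, with orthonormal eigenvectors $v_1=v,v_2,\dots,v_N$. Put
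\[
u=\sqrt N v,\quad u'=\sqrt Nv',\quad s=\sigma N^{1/6},\quad \Delta_k=\lambda_1-\lambda_k,\quad \Delta_*=\frac{N^{-2/3}}{\log N},\quad \cG=\{\Delta_2\ge\Delta_*\}.
\]
Let $R$ be the pseudo-inverse of $\lambda_1-A$, and set $\dot v=RHv$ and $\Xi_N=N^{-1/6}\|\dot v\|$. The theorems rest on two propositions. The first gives the size of the perturbation.

\begin{proposition}\label{p1}
We have $\PP(\cG)\to1$ and $\Xi_N\Rightarrow\Xi$, with $0<\Xi<\infty$ almost surely. If $\sigma\le N^{-5/6}$, then on $\cG$
\[
\|v'-v\|=s\big(\Xi_N+O_\prec(N^{-1/6})\big)\qquad\text{and}\qquad\|u'-u\|_\infty\prec s\,(1+Ns).
\]
\end{proposition}

The second describes the coordinates at small scales. Call an ordered pair $(i,j)$ an \emph{inversion} if $u_i<u_j$ and $u_i'>u'_j$. For a directed graph $\Gamma$ on a subset of $[N]$, let $E_\Gamma$ be the event that all its edges are inversions.

\begin{proposition}\label{p2}
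Let $i\ne j$.
\begin{itemize}
\item[$(i)$] For $N^{-3}\le\delta\le1$, we have $\PP(\cG,\ |u_i-u_j|\le\delta)\le C\delta$.
\item[$(ii)$] Let $N^{-3}\le\sigma\le N^{-7/6}\log N$. Let $\Gamma$ be a fixed directed graph without loops or isolated vertices, and let $m$ be its number of vertices minus its number of connected components. There is a finite constant $\Lambda_\Gamma$ such that, for every continuous $\chi$ with compact support in $(0,\infty)$,
\[
\EE\big[\chi(\Xi_N)\one_\cG\one_{E_\Gamma}\big]=s^m\big(\Lambda_\Gamma\,\EE[\chi(\Xi)\,\Xi^m]+o(1)\big).
\]
The constant is multiplicative over components. For a star with $a$ edges leaving the center and $b$ edges entering it, it equals $\EE[\varphi(g)^{a+b}\psi(g')^a\psi(-g')^b]$. For a single edge it equals $1/(2\pi)$.
\item[$(iii)$] If $Ns\to\infty$ and $L$ is fixed, then $\PP(\cG,\ |u_i-u_j|\le L/N,\ |u'_i-u'_j|\le L/N)=o(1/N)$.
\end{itemize}
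\end{proposition}

Here is the idea for one pair. Restrict $A$ to the hyperplane $\{x_i=x_j\}$, and let $y$ be the leading eigenvector of the restriction, with norm $\sqrt N$. Then $u_i-u_j$ equals $\sum_l(A_{il}-A_{jl})y_l$ up to a \emph{relative} error of about $N^{-1/3}$. A relative error does no harm on the event that $u_i-u_j$ is tiny. Moreover, exchanging $A_{il}$ and $A_{jl}$ leaves $y$ unchanged. So the sum has conditionally independent signs, and Fourier analysis applies to it.

\paragraph*{Paper organization}
Section \ref{s3} compares the eigenvectors of $A$, of $B$ and of their restrictions, and proves Proposition \ref{p1}. Section \ref{s4} proves the local limit theorem and Proposition \ref{p2}. Section \ref{s5} deduces the three theorems. Four lemmas are proved in Appendices \ref{aA} and \ref{aB}.

\section{Behavior of the leading eigenvectors of correlated Wigner matrices}\label{s3}

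\subsection{Known estimates}
A Wigner matrix \emph{in the wide sense} may have laws depending on $N$, provided that the variance of $\sqrt NM_{ii}$ and each moment of the standardized entries stay bounded. An example is $\tilde B=(1+\sigma^2)^{-1/2}B$, for any sequence $\sigma$. For such a matrix $M$ we use the notations $\lambda_k,v_k,\Delta_k,R,\cG(M)$ as for $A$, and we write $G(\zeta)=(M-\zeta)^{-1}$.

Let $\msc(\zeta)=(-\zeta+\sqrt{\zeta^2-4})/2$ be the Stieltjes transform of the semicircle law. On bounded sets, $c\le|\msc|\le1$ and $|\msc(\zeta)+1|\le C|\zeta-2|^{1/2}$. Also $\im\msc(E+\ii\eta)\ge c\sqrt\eta$ if $|E-2|\le\eta\le1$. We use four results.
\begin{itemize}
\item[(F1)] \emph{Local law} \cite[Theorem 2.3]{EKYY}. Fix $\epsilon>0$. Simultaneously for all $\zeta=E+\ii\eta$ with $|E|\le5$ and $N^{-1+\epsilon}\le\eta\le1$,
\[
\max_{k,l}|G_{kl}(\zeta)-\msc(\zeta)\delta_{kl}|\prec\sqrt{\frac{\im \msc(\zeta)}{N\eta}}+\frac1{N\eta}.
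\]
\item[(F2)] \emph{Rigidity} \cite[Theorem 7.6]{EKYY}. We have $|\lambda_k-\gamma_k|\prec N^{-2/3}$, where $\gamma_k$ is the point with semicircle mass $k/N$ to its right. In particular $\|M\|\le3$ w.o.p. Note that $c(k/N)^{2/3}\le2-\gamma_k\le C(k/N)^{2/3}$.
\item[(F3)] \emph{Edge universality} \cite{LY}. For fixed laws and fixed $K$, $(N^{2/3}(\lambda_k-2))_{k\le K}\Rightarrow(a_k)_{k\le K}$. The $a_k$ are almost surely distinct \cite{RRV}.
\item[(F4)] \emph{A moment bound} \cite[Theorem 1.1]{GNTT}. If the laws are fixed and the diagonal entries have the same law as the others, then $\EE|N^{-1}\operatorname{Tr}G(2+\ii\eta)-\msc(2+\ii\eta)|\le C/(N\eta)$ for $N^{-2/3}\le\eta\le1$.
\end{itemize}
Statements (F1) and (F2) hold in the wide sense. They are formulated in \cite{EKYY} for stochastic variance matrices. Ours becomes stochastic after multiplication by $1+O(1/N)$, which does not affect the bounds, and its nontrivial eigenvalues are $O(1/N)$.

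We also use the standard consequence of the Marcinkiewicz--Zygmund inequality: for independent centered variables $\zeta_l$ with bounded moments, and coefficients $b_l$ independent of them,
\begin{equation}\label{MZ}
\textstyle\sum_lb_l\zeta_l\prec\|b\|.
\end{equation}

\subsection{Compression to a subspace of bounded codimension}
Fix a set $I\subset[N]$ of bounded size and a deterministic subspace $V$ of $\RR^I\subset\RR^N$. Let $W=V^\perp$, and let $P,Q$ be the orthogonal projections on $V,W$. The \emph{compression} $M_W$ is the restriction of $QMQ$ to $W$. Thus $V=\{0\}$ gives $M$ itself, and $V=\RR^I$ gives a minor.

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $M_W$, so that $\mu_k\le\lambda_k$. Let $w=w_1,w_2,\dots$ be orthonormal eigenvectors. They are chosen as functions of $M_W$, except for the sign of $w$, which is fixed by $\la v,w\ra\ge0$. Let $R_W$ be the pseudo-inverse of $\mu_1-M_W$ and $G_W$ the resolvent of $M_W$, both extended by zero on $V$. If the columns of $F$ form an orthonormal basis of $V$, Schur's formula reads
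\begin{equation}\label{schur}
G_W=G-GF(F^TGF)^{-1}F^TG .
\end{equation}
In the domain of (F1), $F^TGF=\msc\mathrm{Id}+o(1)$ has a bounded inverse w.o.p.

\begin{lemma}\label{l1}
Let $M$ be a Wigner matrix in the wide sense.
\begin{itemize}
\item[$(i)$] All unit eigenvectors of $M$ and of $M_W$ have sup norm $O_\prec(N^{-1/2})$.
\item[$(ii)$] $\lambda_k-\mu_k\prec N^{-1}$ for $k=1,2$.
\item[$(iii)$] W.o.p., $\|PMw\|\le7\|Pv\|$ for all unit leading eigenvectors $v$ of $M$ and $w$ of $M_W$.
\end{itemize}
\end{lemma}
\begin{proof}
By (F1) and \eqref{schur}, the entries of $G_W$ are w.o.p.\ bounded at $\eta=N^{-1+\epsilon}$. Since $w_k(l)^2\le\eta\im(G_W)_{ll}(\mu_k+\ii\eta)$, this gives $(i)$.

The matrix $S=\lambda_1-M$ is positive semidefinite, $\|S\|\le6$ w.o.p., and $Sv=0$. Hence $\la Qv,SQv\ra=\la Pv,SPv\ra\le6\|Pv\|^2$. As $\|Pv\|^2\prec N^{-1}$, the test vector $Qv$ shows that $\lambda_1-\mu_1\le7\|Pv\|^2\prec N^{-1}$. Therefore
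\[
\|PMw\|^2=\|PSw\|^2\le6\la w,Sw\ra=6(\lambda_1-\mu_1)\le42\|Pv\|^2,
\]
which is $(iii)$. Finally, let $x$ be a unit vector in the span of $v_1,v_2$. Then $\la x,(M-\lambda_2)x\ra\ge0$, so
\[
\la Qx,(M-\lambda_2)Qx\ra\ge-2\|Px\|\,\|P(M-\lambda_2)x\|-6\|Px\|^2 .
\]
The right side is $O_\prec(N^{-1})$ by $(i)$, and $\|Qx\|\ge1/2$. The min-max principle gives $(ii)$ for $k=2$.
\end{proof}

The event $\cG(M)$ will enter our estimates only through $1/\Delta_2\prec N^{2/3}$. They therefore remain valid if $\Delta_*$ is multiplied by a constant. On $\cG(M)$, using the gap for $k\le N^\epsilon$ and (F2) for larger $k$, we get
\begin{equation}\label{sum}
\sum_{k\ge2}\Delta_k^{-2}\prec N^{4/3},\qquad\text{and}\qquad\mu_1-\mu_k\ge\mu_1-\lambda_k\ge\Delta_k/2\quad\text{for }k\ge2,\text{ w.o.p.}
\end{equation}
Write $R(x)=\sum_{k\ge2}v_kv_k^T/(x-\lambda_k)$, so that $R=R(\lambda_1)$ on $\cG(M)$.

\begin{lemma}\label{l2}
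Let $M$ be a Wigner matrix in the wide sense. The following bounds hold on $\cG(M)$.
\begin{itemize}
\item[$(i)$] If $|x-\lambda_1|\prec N^{-1}$, then $\|R(x)e_l\|\prec N^{1/6}$ and $R(x)_{kl}=\delta_{kl}+O_\prec(N^{-1/3})$. Also $\|R_We_l\|\prec N^{1/6}$.
\item[$(ii)$] $\|w-v\|\prec N^{-1/3}$ and $\|Pv-PMw\|\prec N^{-1/3}\|Pv\|$.
\item[$(iii)$] $\|R_W-R\|_F\prec N^{1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ The norm bounds follow from Lemma \ref{l1}$(i)$ and \eqref{sum}. For $\eta>0$ and $k\ge2$ we have
\begin{equation}\label{reg}
-\re G(\lambda_1+\ii\eta)=\sum_{k\ge2}\frac{\Delta_k\,v_kv_k^T}{\Delta_k^2+\eta^2},\qquad
\Big|\frac1{x-\lambda_k}-\frac{\Delta_k}{\Delta_k^2+\eta^2}\Big|\prec\frac{N^{-1}+\eta^2N^{2/3}}{\Delta_k^2}.
\end{equation}
Take $\eta=N^{-2/3}$. The entries of $R(x)+\re G$ are then $O_\prec(N^{-1}N^{-2/3}N^{4/3})=O_\prec(N^{-1/3})$. By (F1) and (F2), $G_{kl}=-\delta_{kl}+O_\prec(N^{-1/3})$.

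$(ii)$ Let $\beta=PMw$ and $\alpha=\la v,w\ra$. From $(\mu_1-M)w=-\beta$ we get $w=\alpha v-R(\mu_1)\beta$. Lemma \ref{l1} gives $\|\beta\|\le7\|Pv\|\prec N^{-1/2}$. Hence $\|R(\mu_1)\beta\|\prec N^{-1/3}$ and $1-\alpha\prec N^{-2/3}$, which proves the first bound. Applying $P$ yields $\alpha Pv=PR(\mu_1)\beta=\beta+O_\prec(N^{-1/3}\|\beta\|)$, which proves the second.

$(iii)$ Take $\eta=N^{-3/4}$ and $\zeta=\lambda_1+\ii\eta$. By \eqref{sum} and \eqref{reg}, $\|R+\re G(\zeta)\|_F\prec N^{-5/6}N^{4/3}=N^{1/2}$. The same computation applies to $R_W+\re G_W(\zeta)$. There is one extra term, a multiple of $ww^T$, whose coefficient is at most $(\lambda_1-\mu_1)/\eta^2\prec N^{1/2}$. Finally, \eqref{schur} and (F1) give
\[
\|G_W(\zeta)-G(\zeta)\|_F\le C\|GF\|_F^2\le C\sum_{i\in I}\frac{\im G_{ii}(\zeta)}\eta\prec N^{-1/4}N^{3/4}.\qedhere
\]
\end{proof}

\subsection{Linear representation of the perturbed coordinates}
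Take $M=A$ and $0<\sigma\le N^{-5/6}$. Let $w'$ be a unit leading eigenvector of $B_W$ with $\la w,w'\ra\ge0$. Define
\begin{gather*}
\dot w=R_WHw,\qquad\Xi_W=N^{-1/6}\|\dot w\|,\qquad y=\sqrt Nw,\qquad y'=\sqrt Nw',\qquad z=(y'-y)/s,\\
X=PAy,\qquad Z=PAz,\qquad U=s^{-1}\big(Pu,\,P(u'-u)\big),\qquad\tilde U=(X/s,\,Z).
\end{gather*}

\begin{lemma}\label{l3}
The following bounds hold on $\cG$, also if $A$ is a Wigner matrix in the wide sense.
\begin{itemize}
\item[$(i)$] $\|\dot w\|_\infty\prec N^{-1/3}$ and $\|\dot w-\dot v\|\prec1$. In particular $\Xi_W\prec1$ and $\Xi_W-\Xi_N\prec N^{-1/6}$.
\item[$(ii)$] $\|z-N^{1/3}\dot w\|\prec Ns\le N^{1/3}$. In particular $\|z\|_\infty\prec1+Ns$.
\item[$(iii)$] W.o.p., $\|U-\tilde U\|\le N^{-1/7}\big(1+\min(\|U\|,\|\tilde U\|)\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ If a matrix $T$ and a unit vector $x$ are independent of $H$, then \eqref{MZ} gives $(THx)_l\prec N^{-1/2}\|T^Te_l\|$, hence $\|THx\|\prec N^{-1/2}\|T\|_F$. The first bound follows from Lemma \ref{l2}$(i)$. Since $\|R\|_F\prec N^{2/3}$,
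\[
\|\dot w-\dot v\|\prec N^{-1/2}\big(\|R_W-R\|_F+\|R\|_F\|w-v\|\big)\prec1 .
\]

$(ii)$ Let $\alpha=\la w,w'\ra$, and let $\nu$ be the difference between the top eigenvalues of $B_W$ and $A_W$. W.o.p.\ $|\nu|\le3\sigma$. Apply $R_W$ to the eigenvector equation of $w'$ and use $R_Ww=0$. This gives
\[
w'-\alpha w=\sigma\dot w+R_W(\sigma H-\nu)(w'-w).
\]
We have $\sigma\|R_W\|\prec\sigma N^{2/3}\le N^{-1/6}$, $\|w'-w\|\le\sqrt2\|w'-\alpha w\|$ and $1-\alpha=\|w'-w\|^2/2$. We obtain first $\|w'-w\|\prec s$, and then $\|w'-w-\sigma\dot w\|\prec\sigma N^{2/3}s$. This is $(ii)$.

$(iii)$ By Weyl's inequality, the top gap of $\tilde B$ is w.o.p.\ at least $\Delta_*/2$. The vectors $v,v',w,w'$ are within $o(1)$ of each other, so $\la v',w'\ra\ge0$. Lemma \ref{l2}$(ii)$, applied to $A$ and to $\tilde B$, gives
\[
\|Pu-X\|\prec N^{-1/3}\|Pu\|,\qquad\|Pu'-PBy'\|\prec N^{-1/3}\|Pu'\|.
\]
Now $PBy'=X+sZ+\sigma PHy'$. By \eqref{MZ}, $\|PHy'\|\le\|PHy\|+3\|y'-y\|\prec1+\sqrt Ns\prec1$. Dividing by $s$ gives $\|U-\tilde U\|\prec N^{-1/3}\|U\|+N^{-1/6}$, which implies $(iii)$.
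\end{proof}

The factors $N^\epsilon$ in (F2) are too large to show that $\Xi_N$ is tight. We use instead the following consequence of (F4), proved in Appendix \ref{aA}.

\begin{lemma}\label{l4}
Let $x_k=N^{2/3}(\lambda_k-2)$. Then $\EE\,\#\{k:|x_k|\le T\}\le CT^{3/2}$ for all $T\ge1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p1}]
By (F3), $\PP(\cG)\to1$. The two estimates on $v'-v$ are Lemma \ref{l3} with $V=\{0\}$. On $\cG$,
\[
\Xi_N^2=\sum_{k\ge2}\frac{h_k^2}{(x_1-x_k)^2},\qquad h_k=\sqrt N\la v_k,Hv\ra .
\]
Given $A$, each $h_k$ is a linear form in the independent entries of $\sqrt NH$, with coefficients at most $2\|v\|_\infty$. The conditional covariance of $h_k$ and $h_l$ is $\delta_{kl}+O(\|v\|_\infty^2)$. By Lindeberg's theorem, Lemma \ref{l1}$(i)$ and (F3), the sum over $k\le K$ converges in law to the corresponding partial sum of $\Xi^2$.

Consider the remaining terms on the event $\{-T/2\le x_1\le T,\ x_K\le-T\}$. Their conditional expectation given $A$ is at most $C\sum_{x_k\le-T}x_k^{-2}$. By Lemma \ref{l4} and a dyadic decomposition, this has expectation at most $CT^{-1/2}$. The event fails with probability at most $\PP(|x_1|>T/2)+CT^{3/2}/K$. Letting $N$, then $K$, then $T$ tend to infinity shows that the remainder is small in probability. Hence $\Xi<\infty$ almost surely and $\Xi_N\Rightarrow\Xi$. The term $k=2$ shows that $\Xi>0$.
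\end{proof}

\section{Local statistics of the coordinates}\label{s4}

\subsection{Definitions and notations}
Partition $I$ into \emph{clusters} $I_1,\dots,I_n$, each of size at least $2$. Let $V_a$ be the space of vectors supported on $I_a$ with zero sum. Set $V=\bigoplus_aV_a$ and $m=\dim V=|I|-n$. Then $W$ consists of the vectors that are constant on each cluster.

Let $\mathfrak S$ be the group of permutations of $I$ that preserve each cluster. For $l\notin I$, put $\xi_l=(\sqrt NA_{il})_{i\in I}$. Let $\cF$ be the $\sigma$-field generated by:
\begin{itemize}
\item the matrix $H$, and the entries $A_{kl}$ with $k,l$ both in $I$ or both outside $I$;
\item the $\mathfrak S$-orbits of the vectors $\xi_l$;
\item the sign of $w$, which is uniform and independent of $(A,H)$.
\end{itemize}
Given $\cF$, the $\xi_l$ are independent and uniform on their orbits. The matrices $A_W$ and $B_W$ are $\cF$-measurable, and therefore so are $y$, $z$ and $\Xi_W$. We can write
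\begin{equation}\label{XZ}
X=X_*+\frac1{\sqrt N}\sum_{l\notin I}y_lP\xi_l,\qquad Z=Z_*+\frac1{\sqrt N}\sum_{l\notin I}z_lP\xi_l .
\end{equation}
Here $X_*,Z_*$ come from the block $I\times I$ and are $\cF$-measurable. They are $O_\prec(N^{-1/6})$ on $\cG$, by Lemma \ref{l3}$(ii)$.

Given $\cF$, the vector $P\xi_l$ is centered and its components in the spaces $V_a$ are independent. By symmetry, the component in $V_a$ has covariance $\rho_{a,l}\,\mathrm{Id}$, where $\rho_{a,l}$ is the sample variance of $(\xi_l(i))_{i\in I_a}$. For each $a$, the variables $\rho_{a,l}$ are i.i.d.\ with mean $1$ and bounded moments.

A local limit theorem for \eqref{XZ} would fail if the coefficients lay close to a lattice. The next lemma, proved in Appendix \ref{aB}, excludes this.

\begin{lemma}\label{l5}
Let $M$ be a Wigner matrix in the wide sense and $I$ a set of bounded size. Let $(d_l)_{l\notin I}$ be functions of the rows of $M$ indexed by $I$. For all $c\in(0,1)$ and $D\in\RR$ there is $\epsilon>0$ such that the following holds w.o.p. If $x\in\RR^N$ and $\mu\in[-3,3]$ satisfy
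\begin{gather}
\|x\|^2=N,\qquad\sum_{l\notin I}x_l^2\ge N/2,\qquad\max_{l\notin I}|x_l|\le N^\epsilon,\label{adm}\\
\sum_{l\notin I}\big((M-\mu)x\big)_l^2\le N^{-2D},\label{eig}
\end{gather}
then for all $\theta\in[N^{-1/20},N^D]$ and $b\in\RR$,
\[
\#\big\{l\notin I:\ c\le|d_l|\le1/c,\ \|\theta d_lx_l-b\|_\TT\le N^{-1/10}\big\}\le cN .
\]
\end{lemma}

The lemma applies to $x=\sqrt Nw$ for every $D$. Indeed, \eqref{adm} follows from Lemma \ref{l1}$(i)$, and the left side of \eqref{eig} vanishes for $\mu=\mu_1$. We will also use that two independent off-diagonal entries $\xi,\xi'$ of $\sqrt NM$ satisfy
\begin{equation}\label{PZ}
\PP(c_0\le|\xi-\xi'|\le1/c_0)\ge3c_0
\end{equation}
for some constant $c_0>0$, by the Paley--Zygmund and Markov inequalities.

\subsection{A conditional local limit theorem}
Set $r=N^{-1/(300m)}$. For $\cD\subset V^2$, let $\cD^{r}$ be its closed $r$-neighborhood, and let $\cD^{-r}$ be the set of points whose closed $r$-ball lies in $\cD$. Let $X_0,Z_0$ be standard Gaussian vectors in $V$, independent of each other and of everything else.

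\begin{lemma}\label{l6}
Let $0<\sigma\le N^{-5/6}$; the matrix $A$ may be Wigner in the wide sense. There is an event $\cH\in\cF$ such that $\cG\setminus\cH$ is negligible and the following holds on $\cH$, for all $\delta\in[N^{-3},1]$.
\begin{itemize}
\item[$(i)$] $\PP(\|X\|\le\delta\mid\cF)\le C\delta^m$.
\item[$(ii)$] Let $\gamma$ be the conditional law of $(X_0/\delta,\Xi_WZ_0)$ given $\cF$. For every Borel set $\cD$ in the centered ball of radius $1/r$ of $V^2$,
\[
\gamma(\cD^{-r})-\delta^mN^{-1/10}\le\PP\big((X/\delta,Z)\in\cD\mid\cF\big)\le\gamma(\cD^{r})+\delta^mN^{-1/10}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
For $t,\tau\in V$ put
\[
\Phi(t,\tau)=\EE\big[e^{\ii\la t,X\ra+\ii\la\tau,Z\ra}\mid\cF\big],\qquad\Phi_0(t,\tau)=e^{-(\|t\|^2+\Xi_W^2\|\tau\|^2)/2}.
\]
Up to the phase coming from $X_*$ and $Z_*$, the function $\Phi$ equals $\prod_{l\notin I}\EE[e^{\ii\omega_l}\mid\cF]$, where $\omega_l=N^{-1/2}\la y_lt+z_l\tau,\xi_l\ra$. In Steps 1--3 we work on $\cG$ and assume $\|\tau\|\le r^{-2}$. The bounds hold simultaneously for all $t,\tau$.

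\medskip\noindent\textbf{Step 1: the covariance.}
Let $w^0,\dot w^0$ be the vectors $w,\dot w$ associated with the subspace $\RR^I$ instead of $V$. Up to a common sign, they depend only on $H$ and on the minor of $A$ outside $I$. They are thus independent of the $\rho_{a,l}$. Both $w^0$ and $N^{-1/6}\dot w^0$ have sup norm $O_\prec(N^{-1/2})$. So \eqref{MZ} gives
\[
\sum_{l\notin I}(\rho_{a,l}-1)x_lx'_l\prec N^{-1/2}\qquad\text{for }x,x'\in\{w^0,N^{-1/6}\dot w^0\}.
\]
Apply Lemmas \ref{l2}$(ii)$ and \ref{l3} to both subspaces. They show that $y/\sqrt N-w^0$ and $z/\sqrt N-N^{-1/6}\dot w^0$ have norm $O_\prec(N^{-1/6})$, and that $N^{-1/6}\|\dot w^0\|=\Xi_W+O_\prec(N^{-1/6})$. Since $\rho_{a,l}\prec1$ and $w^0\perp\dot w^0$, we conclude that
\begin{equation}\label{cov}
\Sigma:=\sum_{l\notin I}\EE[\omega_l^2\mid\cF]=\|t\|^2+\Xi_W^2\|\tau\|^2+O_\prec(N^{-1/6})\,(\|t\|^2+\|\tau\|^2).
\end{equation}

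\medskip\noindent\textbf{Step 2: frequencies $\|t\|\le N^{7/15}$.}
Let $\omega_*$ be the maximum of $|\omega_l|$ over $l$ and over the orbits. Then $\omega_*\prec N^{-1/2}\|t\|+N^{-1/6}\|\tau\|$, so $\omega_*=o(1)$ w.o.p. By Taylor's formula, the product equals $\exp(-\frac12\Sigma(1+O(\omega_*)))$. With \eqref{cov}, we get
\begin{equation}\label{low}
|\Phi-\Phi_0|\prec N^{-1/6}r^{-6}\ \text{ if }\|t\|\le r^{-2},\qquad|\Phi|\le e^{-\|t\|^2/8}\ \text{ if }r^{-2}\le\|t\|\le N^{7/15}.
\end{equation}

\medskip\noindent\textbf{Step 3: frequencies $N^{7/15}\le\|t\|\le N^4$.}
There are $i,j$ in one cluster with $|t_i-t_j|\ge c\|t\|$. Put $d_l=\xi_l(i)-\xi_l(j)$. The factor $\EE[e^{\ii\omega_l}\mid\cF]$ is an average of $|\mathfrak S|$ numbers of modulus one. Those corresponding to the identity and to the transposition $(i\,j)$ have phases that differ by
\[
\vartheta_l=N^{-1/2}d_l\big(y_l(t_i-t_j)+z_l(\tau_i-\tau_j)\big).
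\]
Hence this factor has modulus at most $1-\frac2{|\mathfrak S|}(1-|\cos(\vartheta_l/2)|)\le\exp(-c\|\vartheta_l/2\pi\|_\TT^2)$.

By \eqref{PZ}, w.o.p.\ at least $2c_0N$ indices satisfy $c_0\le|d_l|\le1/c_0$. For these, the term containing $z_l$ is $O_\prec(N^{-1/6}r^{-2})$, hence $o(N^{-1/10})$. Apply Lemma \ref{l5} to $y$ with $c=c_0$, $D=4$ and $\theta=N^{-1/2}|t_i-t_j|/2\pi$. It leaves at least $c_0N$ indices with $\|\vartheta_l/2\pi\|_\TT\ge\frac12N^{-1/10}$. Thus, w.o.p.,
\begin{equation}\label{high}
|\Phi(t,\tau)|\le\exp(-cN^{4/5}).
\end{equation}

\medskip\noindent\textbf{Step 4: Fourier inversion.}
Let $\cH$ be the event that \eqref{low} and \eqref{high} hold for all $t,\tau$ in their ranges, with the factor $N^{1/100}$ in place of $\prec$. These are statements about $\Phi$ and $\Phi_0$, so $\cH\in\cF$. On $\cH$, Esseen's inequality \cite[Chapter 7]{TV} gives
\[
\PP(\|X\|\le\delta\mid\cF)\le C\delta^m\int_{\|t\|\le1/\delta}|\Phi(t,0)|\,dt\le C\delta^m .
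\]

For $(ii)$, let $f$ be the convolution of the indicator of $\cD^{\pm r/2}$ with a smooth bump function of mass one and radius $r/2$. Then $f$ lies between the indicators of $\cD$ and $\cD^{\pm r}$. For every $k$ we have $|\hat f(\cdot)|\le C_kr^{-2m}(1+r\|\cdot\|)^{-k}$. Moreover
\[
\EE[f(X/\delta,Z)\mid\cF]-\int f\,d\gamma=\frac{\delta^m}{(2\pi)^{2m}}\iint\hat f(\delta t,\tau)\,(\Phi-\Phi_0)(t,\tau)\,dt\,d\tau .
\]
The region where $\|\delta t\|>r^{-2}$ or $\|\tau\|>r^{-2}$ contributes less than any power of $N$, by the decay of $\hat f$. So does the rest of the region $\|t\|>r^{-2}$, by \eqref{low} and \eqref{high}. What remains is at most $C\delta^mr^{-6m-6}N^{-1/6+1/100}$. This is $o(\delta^mN^{-1/10})$, because $r^{-6m-6}\le N^{1/25}$.
\end{proof}

\subsection{Probabilities of inversions}

\begin{proof}[Proof of Proposition \ref{p2}]
\underline{Part $(i)$.} Take the single cluster $\{i,j\}$. By Lemma \ref{l1}$(iii)$, w.o.p.\ $|u_i-u_j|\le\delta$ implies $\|X\|\le7\delta$. The vector $X$ does not depend on $\sigma$, and Lemma \ref{l6}$(i)$ gives
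\begin{equation}\label{twopt}
\PP(\cG,\ \|X\|\le7\delta)\le C\delta .
\end{equation}
Note that this part also holds for Wigner matrices in the wide sense.

\medskip
\underline{Part $(ii)$.} We may assume $\chi\ge0$. Take the components of $\Gamma$ as clusters. Then $E_\Gamma=\{U\in\cC\}$ for the open convex cone
\[
\cC=\{(x,x')\in V^2:\ 0<x_j-x_i<x'_i-x'_j\ \text{ for all edges }(i,j)\text{ of }\Gamma\}.
\]
On $\cC$ we have $\|x\|\le C\|x'\|$, because the differences along the edges control the norm on $V$. By Proposition \ref{p1}, $\|u'-u\|_\infty\prec s$ on $\cG$. Hence $\|U\|\prec1$ on $\cG\cap E_\Gamma$. Let $\cD$ be the intersection of $\cC$ with the centered ball of radius $1/(2r)$. By Lemma \ref{l3}$(iii)$, on $\cG$ and up to negligible events,
\[
\{\tilde U\in\cD^{-r}\}\subset E_\Gamma\subset\{\tilde U\in\cD^{r}\}.
\]

We next replace the weight $\chi(\Xi_N)\one_\cG$ by $\cF$-measurable weights. Let $\cG_W=\{\mu_1-\mu_2\ge2\Delta_*\}\in\cF$. By Lemma \ref{l1}$(ii)$ and (F3), $\PP(\cG_W)\to1$. Up to negligible events, $\cG_W\cap\cH\subset\cG\subset\cH$. By Lemma \ref{l3}$(i)$, on $\cG$ and w.o.p., $|\chi(\Xi_N)-\chi(\Xi_W)|\le o(1)\one_{\Xi_W\in K}$ for a fixed compact set $K\subset(0,\infty)$. Also $\Xi_W\Rightarrow\Xi$. Negligible events contribute $o(s^m)$, since $s\ge N^{-3}$.

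We can now condition on $\cF$ and apply Lemma \ref{l6}$(ii)$ with $\delta=s$. It remains to check that, uniformly for $\Xi_W\in K$,
\[
s^{-m}\gamma(\cD^{\pm2r})\to\Lambda_\Gamma\,\Xi_W^m,\qquad\text{where}\qquad\Lambda_\Gamma=(2\pi)^{-m/2}\,\EE\operatorname{vol}\{x\in V:(x,Z_0)\in\cC\}.
\]
The density of $X_0/s$, divided by $s^m$, is at most $(2\pi)^{-m/2}$ and converges pointwise to this value. The indicators of $\cD^{\pm2r}$ converge to that of $\cC$ off its boundary, which is a null set. They vanish unless $\|x\|\le C(1+\|x'\|)$. So the claim follows by dominated convergence and the homogeneity of $\cC$.

The constant $\Lambda_\Gamma$ factorizes because the spaces $V_a$ are orthogonal. For a star with center $o$ and $m$ leaves $j$, use the coordinates $x_j-x_o$. In these coordinates, the density of $X_0$ at the origin is that of the differences of i.i.d.\ standard Gaussians, namely $\int\varphi^{m+1}=\EE\varphi(g)^m$. The set of admissible $x$ is a box. Its sides are $(x'_o-x'_j)_+$ for the edges $(o,j)$, and $(x'_j-x'_o)_+$ for the edges $(j,o)$. Averaging over i.i.d.\ standard Gaussians $x'_o,x'_j$ gives the stated formula. For one edge, $\EE\varphi(g)\,\EE\psi(g')=\frac1{2\sqrt\pi}\cdot\frac1{\sqrt\pi}=\frac1{2\pi}$.

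\medskip
\underline{Part $(iii)$.} Take the single cluster $I=\{i,j\}$. By passing to subsequences, it is enough to treat two cases.

Suppose first that $\sigma\le N^{-5/6}$. On the event in question, $\|U\|\le3L/(Ns)\to0$. By Lemmas \ref{l1}$(iii)$ and \ref{l3}$(iii)$, w.o.p.\ it implies $\|X\|\le7L/N$ and $\|Z\|\le\epsilon_N$, for a deterministic sequence $\epsilon_N\to0$. Lemma \ref{l6}$(ii)$ with $\delta=1/N$ bounds its probability by
\[
\frac CN\,\PP\big(\Xi_W\|Z_0\|\le\epsilon_N+r\big)+O(N^{-11/10}).
\]
This is $o(1/N)$, since $\Xi_W\Rightarrow\Xi>0$.

Suppose now that $\sigma>N^{-5/6}$. We reshuffle $H$ instead of $A$. Let $\cF'$ be generated by $A$, by the entries of $H$ with both indices in $I$ or both outside $I$, and by the unordered pairs $\{H_{il},H_{jl}\}$ for $l\notin I$. Let $y'$ be a leading eigenvector of $B_W$ with norm $\sqrt N$, chosen as a function of $B_W$. Then $\cG$, $\|X\|$ and $y'$ are $\cF'$-measurable. By Lemma \ref{l1}$(iii)$ for $\tilde B$, w.o.p.\ $|u_i'-u_j'|\le L/N$ implies
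\begin{equation}\label{big}
\sigma^{-1}\|PBy'\|\le\frac{7L\sqrt{1+\sigma^2}}{\sigma N}\le CN^{-1/6}.
\end{equation}
Given $\cF'$, the number $\sigma^{-1}\la e_i-e_j,By'\ra$ is a constant plus $\sum_{l\notin I}\pm|H_{il}-H_{jl}|\,y'_l$, with independent uniform signs. Apply Lemma \ref{l5} to $\tilde B$ and $y'$ with $\theta=d_l=1$ and $b=0$, and apply \eqref{PZ} to $H$. They show that w.o.p.\ at least $cN$ of these coefficients exceed $cN^{-1/2-1/10}$ in modulus.

By the Erd\H{o}s--Littlewood--Offord inequality \cite[Chapter 7]{TV}, a signed sum with $n$ coefficients of modulus at least $a$ falls in a given interval of length $\ell$ with probability at most $C(1+\ell/a)/\sqrt n$. So w.o.p.\ the conditional probability of \eqref{big} given $\cF'$ is at most $CN^{-1/15}$. With \eqref{twopt}, the probability in $(iii)$ is $O(N^{-1-1/15})$.
\end{proof}

\section{Analysis of the \emph{EIG1} method}\label{s5}

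\subsection{Above the threshold}
The next lemma is deterministic. It covers both signs and any way of breaking ties.

\begin{lemma}\label{l7}
Let $\alpha\in(0,1]$ and $L=64\alpha^{-3/2}$. For large $N$, if $\max(\cL(\Pi_+),\cL(\Pi_-))\ge\alpha$, then at least $\alpha N/4$ pairs $i\neq j$ satisfy $|u_i-u_j|\le L/N$ and $|u'_i-u'_j|\le L/N$.
\end{lemma}
\begin{proof}
Since $\|u\|^2=\|u'\|^2=N$, at most $\alpha N/2$ indices have $\max(|u_i|,|u_i'|)>2/\sqrt\alpha$. List the other fixed points of the permutation by rank; there are at least $\alpha N/2$ of them. Both $u$ and $u'$ are monotone along this list. So the sum of $|u_i-u_j|+|u'_i-u'_j|$ over consecutive pairs is at most $8/\sqrt\alpha$. At most $\alpha N/8$ of its terms can exceed $L/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} for $\kappa=\infty$]
By Proposition \ref{p2}$(iii)$, the expected number of such pairs on $\cG$ is $o(N)$. Markov's inequality and Lemma \ref{l7} show that $\cL(\Pi_+)$ and $\cL(\Pi_-)$ both tend to $0$ in probability.
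\end{proof}

\subsection{At and below the threshold}
We may now assume $\sigma\le N^{-7/6}\log N$. Apply Proposition \ref{p2}$(i)$ to $A$ and to $\tilde B$, with a union bound. W.h.p.\ all spacings between the coordinates of $u$, and between those of $u'$, exceed $N^{-5/2}$. In particular there are no ties. Let $\cN_i^+$ and $\cN_i^-$ count the inversions of the form $(i,j)$ and $(j,i)$ respectively. Without ties, $\Pi_+$ fixes $i$ if and only if $\cN_i^+=\cN_i^-$.

We first prove the limits for $\Pi_+$, and then show that the algorithm selects $\Pi_+$. Write $\EE_\chi[\,\cdot\,]=\EE[\chi(\Xi_N)\one_\cG\,\cdot\,]$, with $\chi\ge0$ as in Proposition \ref{p2}. By Proposition \ref{p1}, $\Xi_N$ is tight in $(0,\infty)$ and $\PP(\cG)\to1$. Therefore limits in law under all these weights give limits in law jointly with $\Xi_N$.

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}, remaining cases]
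\textbf{Step 1: $Ns\to\kappa\in(0,\infty)$.}
Write $(x)_a=x(x-1)\cdots(x-a+1)$. The moment
\[
\EE_\chi\big[(\cN_1^+)_{a_1}(\cN_1^-)_{b_1}(\cN_2^+)_{a_2}(\cN_2^-)_{b_2}\big]
\]
is a sum of terms $\EE_\chi[\one_{E_\Gamma}]$, where $\Gamma$ is the union of two stars centered at $1$ and $2$. A star without edges is omitted. If $\Gamma$ connects $1$ to $2$ and has $n$ other vertices, then $m=n+1$. All such graphs contribute $O(N^ns^{n+1})=o(1)$. The other graphs consist of disjoint stars, and there are $(1+o(1))N^m$ choices, with $m=a_1+b_1+a_2+b_2$. By Proposition \ref{p2}$(ii)$, the moment converges to
\[
\EE\big[\chi(\Xi)(\kappa\Xi)^m\big]\prod_{k=1,2}\EE\big[\varphi(g)^{a_k+b_k}\psi(g')^{a_k}\psi(-g')^{b_k}\big].
\]
These are the factorial moments of two pairs that are independent given $\Xi$, each distributed as the Poisson pair defining $\Psi(\kappa\Xi)$. Since $\Xi$ is bounded on the support of $\chi$, this law has exponential moments and is determined by its moments. Hence $(\Xi_N,\cN_1^\pm,\cN_2^\pm)$ converges in law to this mixture. By exchangeability of the indices, the three quantities
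\[
\EE[\cL(\Pi_+)^2],\qquad\EE[\cL(\Pi_+)\Psi(\kappa\Xi_N)],\qquad\EE[\Psi(\kappa\Xi_N)^2]
\]
all converge to $\EE[\Psi(\kappa\Xi)^2]$. Thus $\cL(\Pi_+)-\Psi(\kappa\Xi_N)\to0$ in $L^2$.

\medskip\noindent\textbf{Step 2: $Ns\to0$.}
If $\sigma<N^{-3}$, Proposition \ref{p1} gives $\|u'-u\|_\infty\prec N^{-17/6}$ on $\cG$. This is less than half the smallest spacing, so $\Pi_+=\mathrm{Id}$ w.h.p.

Assume now $\sigma\ge N^{-3}$. Let $T$ be the number of inversions, and $T_2$ the number of pairs of inversions sharing an index. An index in no inversion is correctly matched, and an inversion that meets no other one produces exactly two errors. Hence, without ties,
\[
2T-4T_2\le\cE(\Pi_+)\le2T .
\]
By Proposition \ref{p2}$(ii)$, $\EE_\chi T_2=O(N^3s^2)=o(N^2s)$.

Suppose that $N^2s\to\kappa<\infty$. In $\EE_\chi(T)_k$, the graphs with $n$ vertices and a given value of $m$ contribute $O(N^ns^m)=O(N^{n-2m})$. This tends to $0$ unless the $k$ edges are disjoint. So $\EE_\chi(T)_k\to\EE[\chi(\Xi)(\kappa\Xi/2\pi)^k]$. It follows that $T\Rightarrow\Poi(\kappa\Xi/2\pi)$, and $T_2=0$ w.h.p.

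Suppose that $N^2s\to\infty$. Then $\EE_\chi T^k=(N^2s/2\pi)^k(\EE[\chi(\Xi)\Xi^k]+o(1))$ for $k=0,1,2$. Indeed, for $k=2$ the overlapping edges contribute only $O(N^2s+N^3s^2)$. Using the test functions $\chi(x)$, $x\chi(x)$ and $x^2\chi(x)$, we get
\[
\EE_\chi\Big[\Big(\frac T{N^2s}-\frac{\Xi_N}{2\pi}\Big)^2\Big]\to0 .
\]
Since $N^2s=\sigma N^{13/6}$, this proves both parts of Theorem \ref{t2} for $\Pi_+$. Along subsequences, it also shows that $\cL(\Pi_+)\to1$ whenever $Ns\to0$.

\medskip\noindent\textbf{Step 3: the choice of sign.}
We use the following lemma, proved in Appendix \ref{aB}.

\begin{lemma}\label{l8}
W.o.p., every permutation matrix $S$ satisfies $|\la A,SAS^T\ra-N\cL(S)^2|\le N^{3/4}$.
\end{lemma}

Since $\sigma|\la A,SHS^T\ra|\le9\sigma N=o(1)$ w.o.p., the score of $\Pi_\pm$ is $N\cL(\Pi_\pm)^2+O(N^{3/4})$. By Steps 1 and 2, $\cL(\Pi_+)$ has an almost surely positive limit in law. So it suffices to show that $\cL(\Pi_-)\to0$.

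Denote order statistics by $u_{(k)}$ and $u'_{(k)}$. If $\Pi_-$ fixes $i$, then $u_i=u_{(k)}$ and $u'_i=u'_{(N+1-k)}$ for some $k$. Order statistics are $1$-Lipschitz in the sup norm, so $|u_{(k)}-u_{(N+1-k)}|\le2\|u-u'\|_\infty$. Thus $u_i$ is within $2\|u-u'\|_\infty$ of the median of $u$. By Proposition \ref{p1}, w.h.p.\ all fixed points of $\Pi_-$ have their $u$-coordinates in one interval of length $N^{-1/2}$. By Proposition \ref{p2}$(i)$, the expected number of pairs at distance at most $N^{-1/2}$ is $O(N^{3/2})$ on $\cG$. Hence $\Pi_-$ has at most $N^{4/5}$ fixed points w.h.p., and $\hat\Pi=\Pi_+$ w.h.p.

All the limits are now proved. The equivalences in the two theorems follow by extracting subsequences along which $\sigma N^{7/6}$ and $\sigma N^{13/6}$ converge in $[0,\infty]$.
\end{proof}

\subsection{Erd\H{o}s--R\'enyi graphs}
Let $M$ be the centered and normalized adjacency matrix of $G(N,p)$. For a pair of vertices $e$, let $M^e$ be the matrix obtained by flipping $e$. The next lemma is proved in Appendix \ref{aB}.

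\begin{lemma}\label{l9}
Fix $c,L>0$, and let $i\ne j$. On $\cG(M)$, w.o.p., there are at most $cN^2$ pairs $e$ for which $M^e$ has a leading eigenvector $u^e$ of norm $\sqrt N$ with $|u_i^e-u_j^e|\le L/N$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t3}]
The first statement is Theorem \ref{t2} with $\sigma=0$. For the second, let $f(A,A')$ be the indicator that \emph{EIG1} reaches overlap at least $\alpha$ for some choice of eigenvectors, signs and tie-breaking. Put $n=\binom N2$ and $\bar f=\frac1n\sum_ef(A,(A')^e)$.

We claim that $\EE\bar f\to0$. Choose $e$ uniformly and independently of $(A,A')$. By Proposition \ref{p2}$(i)$, the event $\cG(A)\cap\{|u_i-u_j|\le L/N\}$ has probability $O(1/N)$. Given $(A,A')$, apply Lemma \ref{l9} to $M=A'$. It follows that on $\cG(A)\cap\cG(A')$, the expected number of pairs as in Lemma \ref{l7}, for the matrices $A$ and $(A')^e$, is $o(N)$. This proves the claim.

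Let $K\sim\mathrm{Bin}(n,q)$ be the number of pairs on which the graphs differ. Each of the two ways of agreeing on a pair has probability at least $\min(p,1-p)^2$. So turning an agreement into a disagreement, by a flip in $A'$, multiplies the probability of a configuration by at most $Cq$. Therefore
\[
\EE\big[f\one_{K\ge1}\big]=\sum_e\EE\Big[\frac{f\,\one_{A_e\ne A'_e}}K\Big]\le C\,\EE\Big[\frac{qn}{K+1}\,\bar f\Big]\le C\,(2\,\EE\bar f)^{1/2}\to0 .
\]
The last inequality is Cauchy--Schwarz, with $\bar f\le1$ and $\EE(K+1)^{-2}\le2\,\EE[(K+1)^{-1}(K+2)^{-1}]\le2(qn)^{-2}$.
\end{proof}

\appendix

\section{Additional proofs for Section \ref{s3}}\label{aA}

\begin{proof}[Proof of Lemma \ref{l4}]
The bound is trivial for $T\ge N^{2/3}$. Otherwise put $\eta=TN^{-2/3}$ and $m_N=N^{-1}\operatorname{Tr}G(2+\ii\eta)$. The number to be estimated is at most $2N\eta\im m_N$, so it suffices to prove $\EE\im m_N\le C\sqrt\eta$. This follows from (F4) when the diagonal entries have the same law as the others. It remains to show that erasing the diagonal of any Wigner matrix $A$ changes $\EE m_N$ by $O(\sqrt\eta)$.

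Multiply the diagonal of $A$ by $t\in[0,1]$, and let $G$ be the resulting resolvent. Then
\[
\frac d{dt}\EE m_N=-\frac1N\sum_i\EE\big[A_{ii}(G^2)_{ii}\big].
\]
Let $\tilde G$ be the resolvent after setting the entry $(i,i)$ to zero. The resolvent identity gives $\tilde Ge_i=Ge_i/(1-tA_{ii}G_{ii})$. By (F1), $G_{ii}\prec1$ and $|(G^2)_{ii}|\le\im G_{ii}/\eta\prec\eta^{-1/2}$. Hence $(G^2)_{ii}-(\tilde G^2)_{ii}\prec(N\eta)^{-1/2}$. Moreover $\EE[A_{ii}(\tilde G^2)_{ii}]=0$ by independence. On negligible events we use $\|G\|,\|\tilde G\|\le1/\eta$. The derivative is therefore $O(N^{-1+\epsilon}\eta^{-1/2})$ for every $\epsilon>0$, which is $o(\sqrt\eta)$.
\end{proof}

\section{Additional proofs for Sections \ref{s4} and \ref{s5}}\label{aB}

\subsection{Proof of Lemma \ref{l5}}
\begin{proof}
The statement is empty for $D<-1/20$. Let $D\ge-1/20$. We assume the statement for $D-1/4$, for all $c$ and $(d_l)$, and deduce it for $D$. Set $c'=c/(200(D+1))$, and take $\epsilon\le c/200$ small enough for the induction hypothesis with constant $c'$. Call a vector $x$ \emph{regular} if it satisfies \eqref{adm} and
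\[
\#\{l\notin I:\|\theta'x_l\|_\TT\le N^{-1/10}\}\le c'N\qquad\text{for all }\theta'\in[N^{-1/20},N^{D-1/4}].
\]
This is a deterministic property. By the induction hypothesis with $d_l=1$, w.o.p.\ every vector satisfying \eqref{adm} and \eqref{eig} is regular.

Condition on the rows indexed by $I$, so that the $d_l$ are fixed. Round $\theta$, $\mu$ and $b\bmod1$ to the grid $N^{-D-2}\mathbb Z$. There are polynomially many rounded triples, and we fix one. Put $\delta=N^{-1/10}/\theta$, so that $N^{-D-1}\le\delta\le1$. Call a regular vector $x$ \emph{bad} if more than $cN$ indices $l\notin I$ satisfy $c\le|d_l|\le1/c$ and $\|\theta d_lx_l-b\|_\TT\le2N^{-1/10}$. A regular counterexample to the lemma is bad for its rounded triple.

\medskip\noindent\textbf{Step 1: covering the bad vectors.}
Tile $\RR^N$ by cubes of side $\delta$. A coordinate in $I$ ranges over polynomially many intervals of length $\delta$. A coordinate outside $I$ ranges over at most $CN^\epsilon/\delta$ of them. A coordinate subject to the constraint above ranges over at most $C(\theta N^\epsilon+1)\le CN^{\epsilon-1/20}/\delta$ of them. There are at most $2^N$ choices for the set of constrained coordinates. So the number of cubes containing a bad vector is at most
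\[
C^NN^{\epsilon N-cN/20}\delta^{-N}.
\]
Choose one bad vector in each such cube. Suppose that $\|M\|\le3$, and that some bad vector satisfies \eqref{eig} for a value of $\mu$ with the given rounding. Then the vector $x$ chosen in its cube satisfies
\begin{equation}\label{net}
\sum_{k\notin I}\big((M-\mu)x\big)_k^2\le\big(N^{-D}+7\delta\sqrt N\big)^2\le64\,\delta^2N .
\end{equation}

\medskip\noindent\textbf{Step 2: anti-concentration for one regular vector.}
Fix a regular $x$. Let $S$ consist of the $\lceil2c'N\rceil$ indices outside $I$ with the largest $|x_l|$. By \eqref{adm}, $\sum_{l\in S}x_l^2\ge c'N$. For $k\notin S\cup I$ put $Y_k=\sum_{l\in S}M_{kl}x_l$. Since $1-\cos2\pi a\ge8\|a\|_\TT^2$,
\[
|\EE e^{\ii tY_k}|\le\exp\Big(-4\,\EE\sum_{l\in S}\|\theta'x_l\|_\TT^2\Big),\qquad\theta'=\frac{|t|\,|\xi-\xi'|}{2\pi\sqrt N},
\]
with $\xi,\xi'$ as in \eqref{PZ}. Restrict the expectation to the event in \eqref{PZ}, and let $|t|\le1/\delta$. Then $\theta'\le CN^{D-2/5}\le N^{D-1/4}$.

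If $\theta'<N^{-1/20}$, then $|\theta'x_l|\le1/2$ for all $l\in S$, and the sum is at least $c'N\theta'^2$. Otherwise, regularity shows that the sum is at least $c'N^{4/5}$. Hence $|\EE e^{\ii tY_k}|\le e^{-c''t^2}+e^{-c''N^{4/5}}$ for some $c''>0$. By Esseen's inequality, $Y_k$ falls in any given interval of length $\delta$ with probability at most $C\delta$. Consequently
\[
\sup_{a\in\RR}\EE\exp\big(-(Y_k-a)^2/\delta^2\big)\le C\delta .
\]

\medskip\noindent\textbf{Step 3: union bound.}
Condition further on all entries except the $M_{kl}=M_{lk}$ with $k\notin S\cup I$ and $l\in S$. The variables $((M-\mu)x)_k$, for $k\notin S\cup I$, are then independent translates of the $Y_k$. By Markov's inequality, \eqref{net} has probability at most $e^{64N}(C\delta)^{N-|S|-|I|}$. Summing over the chosen vectors and the rounded triples gives at most
\[
C^NN^{(\epsilon-c/20+3c'(D+1))N}\le C^NN^{-3cN/100},
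\]
which is negligible.
\end{proof}

\subsection{Proof of Lemma \ref{l8}}
\begin{proof}
Replace by zero each entry of $\sqrt NA$ whose modulus exceeds $N^{1/20}$. W.o.p.\ this changes nothing, and it alters the means and variances by less than any power of $N$. Fix a permutation $S$. A product $A_{ij}A_{S(i)S(j)}$ has non-negligible mean only if $\{S(i),S(j)\}=\{i,j\}$. The number of such ordered pairs is $(N\cL(S))^2+O(N)$. So the score $\la A,SAS^T\ra$ has mean $N\cL(S)^2+O(1)$.

Changing one independent entry changes the score by $O(N^{-9/10})$. By McDiarmid's inequality, a deviation larger than $N^{3/4}/2$ has probability at most $2\exp(-cN^{13/10})$. A union bound over the $N!$ permutations concludes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{l9}}
\begin{proof}
We work on $\cG(M)$, with $u=\sqrt Nv$ the leading eigenvector of $M$. Put $I=\{i,j\}$ and $h=R(e_i-e_j)$. By Lemma \ref{l2}$(i)$, $h_l\prec N^{-1/3}$ for $l\notin I$, and $h_l\prec1$ for $l\in I$. We may ignore the $O(N)$ pairs $e$ that meet $I$.

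\medskip\noindent\textbf{Step 1: the effect of one flip.}
For $e=\{a,b\}$ we have $M^e=M+T$, where $T=\pm\beta N^{-1/2}(e_ae_b^T+e_be_a^T)$ and $\beta=(p(1-p))^{-1/2}\ge2$. The law of $M^e$ has a bounded density with respect to that of $M$. So Lemma \ref{l1}$(i)$ applies to its unit leading eigenvector $v^e$, which we orient so that $\alpha=\la v,v^e\ra\ge0$. The top eigenvalue $\lambda^e$ of $M^e$ satisfies
\[
|\lambda^e-\lambda_1|\le\max\big(|\la v,Tv\ra|,|\la v^e,Tv^e\ra|\big)\prec N^{-3/2}.
\]
The eigenvector equation gives $v^e=\alpha v+R(\lambda^e)Tv^e$. The vector $Tv^e$ is supported on $\{a,b\}$ and is $O_\prec(N^{-1})$. By Lemma \ref{l2}$(i)$, $1-\alpha\prec N^{-5/3}$ and $\|u^e-u\|_\infty\prec N^{-1/2}$. By \eqref{sum}, the entries of $R(\lambda^e)-R$ are $O_\prec(N^{-7/6})$. Therefore
\[
u^e_i-u^e_j=u_i-u_j\pm\beta N^{-1/2}x^a_b+O_\prec(N^{-4/3}),\qquad\text{where }x^a=h_au+u_ah .
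\]
So w.o.p., $|u_i^e-u_j^e|\le L/N$ forces $x^a_b$ to lie within $LN^{-1/2}$ of one of the two numbers $\pm\sqrt N(u_i-u_j)/\beta$.

\medskip\noindent\textbf{Step 2: a lower bound on $\|h\|$.}
Let $f=e_i-e_j$ and $\eta=N^{-2/3+\epsilon}$, with $\epsilon>0$ small. By (F1), (F2) and Lemma \ref{l1}$(i)$, w.o.p.
\[
\|h\|^2\ge\sum_{k\ge2}\frac{\la v_k,f\ra^2}{\Delta_k^2+\eta^2}=\frac{\im\la f,G(\lambda_1+\ii\eta)f\ra}\eta-\frac{\la v,f\ra^2}{\eta^2}\ge c\,\eta^{-1/2}.
\]
Hence $1/\|h\|\prec N^{-1/6}$.

\medskip\noindent\textbf{Step 3: counting.}
Apply Lemma \ref{l5} to $u$ with $\theta=d_l=1$. For any fixed $c'>0$, w.o.p.\ all but $c'N$ indices $a\notin I$ have $|u_a|>N^{-1/10}$. Fix such an $a$. Since $h\perp u$, we have $\|x^a\|^2=Nh_a^2+u_a^2\|h\|^2$, and so $1/\|x^a\|\prec N^{-1/15}$.

Put $x=\sqrt Nx^a/\|x^a\|$. Then $|x_l|\le|u_l|+\sqrt N|h_l|/\|h\|$. This is $O_\prec(1)$ outside $I$ and $O_\prec(N^{1/3})$ on $I$, so \eqref{adm} holds. Moreover $(\lambda_1-M)h=f-\la v,f\ra v$. Hence the restriction of $(M-\lambda_1)x$ to the complement of $I$ has norm at most $\sqrt N|\la v,f\ra|/\|h\|\prec N^{-1/6}$. So \eqref{eig} holds with $D=0$.

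The condition found in Step 1 puts $x_b$ within $L/\|x^a\|\le N^{-1/20}$ of one of two numbers that do not depend on $b$. By Lemma \ref{l5} with $\theta=N^{-1/20}$ and $d_l=1$, at most $2c'N$ indices $b$ satisfy it. In total there are at most $3c'N^2+O(N)$ pairs $e$, and $c'$ is arbitrary.
\end{proof}

\end{document}
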